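\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On the minimum number of entries in a maximal set of many orthogonal partial Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(k,n)$ denote the least number of filled cells in a maximal set of $k$ orthogonal partial Latin squares of order $n$. It is shown that $F(k,n)=(1+o(1))\,n^2/\min\{k+1,\sqrt n\}$ whenever $k=o(\sqrt n\log n)$, and that $F(k,n)$ has order $n^2\log n/k$ when $\sqrt n\log n\le k\le n/100$. So the value $n^2/(k+1)$, proposed by Donovan, Grannell and Yaz{\i}c{\i} for fixed $k$, stays correct up to $k=\sqrt n$. At that point the minimum levels off at $n^{3/2}$, and it does not fall again until $k$ has grown by a logarithmic factor.
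\end{abstract}

\section{Introduction}\label{sec:intro}
Donovan, Grannell and Yaz{\i}c{\i} close their paper \cite{DGY1} with the question of how few cells can be filled in a maximal set of $k$ orthogonal partial Latin squares of order $n$. The present paper answers that question, asymptotically or to within a constant factor, for every $k\le n/100$.

We work with designs rather than arrays. A \emph{partial transversal design} PTD$(\ell,n)$ has $\ell$ disjoint \emph{groups} $V_1,\ldots,V_\ell$ of $n$ \emph{points} each, together with a set of \emph{blocks}. Each block contains one point from every group, and two blocks share at most one point. Take $\ell=k+2$ and read the groups as rows, columns and $k$ entry sets. The blocks are then the filled cells of $k$ superimposed orthogonal partial Latin squares of order $n$, a $k$-OPLS($n$).

Two distinct points are \emph{adjacent} if some block contains both. A set of points is \emph{free} if they lie in different groups and no two are adjacent. A free set of size $\ell$ is a \emph{free transversal}. These are exactly the blocks that could be added, so a $k$-OPLS($n$) is \emph{maximal}, or a $k$-MOPLS($n$), when it has no free transversal. We write $F(k,n)$ for the least number of blocks in a $k$-MOPLS($n$).

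Designs with $\ell$ groups and with orders $n_1,n_2,\ldots$ can be placed on disjoint point sets to form their \emph{direct sum}, of order $n_1+n_2+\cdots$. In a complete design, one of order $m$ with $m^2$ blocks, a free set has at most one point. A direct sum of at most $k+1$ complete designs is therefore maximal. With nearly equal orders it has about $n^2/(k+1)$ blocks, and it is conjectured in \cite{DGY1} that this \emph{diagonal construction} is best possible for large $n$.

The case $k=1$ is due to Horak and Rosa \cite{HR}, and the cases $k=2$ and $k=3$ are settled in \cite{DGY1,DGY2}. For every fixed $k$, the asymptotic form of the conjecture follows from a theorem of Rodemich \cite{Rod} (see also \cite{HHS}). This states that an $n$-ary code of length $\ell$ and covering radius at most $\ell-2$ has at least $n^2/(\ell-1)$ words. Hence
\begin{equation}\label{eq:rod}
F(k,n)\ge n^2/(k+1)\qquad\text{for all }k\text{ and }n.
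\end{equation}
However, the diagonal construction with equal orders needs $k$ orthogonal Latin squares of order about $n/(k+1)$, and these cease to exist when $k$ passes $\sqrt n$. We will show that the minimum then behaves as in Figure~\ref{fig:ranges}.

\begin{figure}[ht]
\[\begin{array}{|c|c|}\hline
\text{range of }k&F(k,n)\\ \hline
\rule{0mm}{5mm}k+1\le\sqrt n&(1+o(1))\,n^2/(k+1)\\
\sqrt n\le k+1=o(\sqrt n\log n)&(1+o(1))\,n^{3/2}\\
\sqrt n\log n\le k\le n/100&\Theta(n^2\log n/k)\\ \hline
\end{array}\]
\caption{The three ranges.}\label{fig:ranges}
\end{figure}

The second line is explained by the following example. Let $q$ be a prime power and $n=q^2$. Take the $q^3$ points of the affine space AG$(3,q)$ as blocks, and take parallel classes of lines as groups. The $q+1$ directions in one plane give a direct sum of $q$ complete designs, which is maximal. Further directions can be added as new groups without adding any blocks, and the design stays maximal. Thus $F(k,q^2)\le q^3$ for $q-1\le k\le q^2+q-1$. Most of our work goes into showing that the extra groups allow no asymptotic saving until there are of order $q\log q$ of them.

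In graphical terms, suppose that each point lies in $f$ blocks. We seek an independent transversal in an $\ell$-partite graph with parts of size $n$, degrees about $\ell f$ and codegrees at most $f^2+\ell$. The theorems of Loh and Sudakov \cite{LS}, Glock and Sudakov \cite{GS}, and Kang and Kelly \cite{KK} apply when the \emph{degrees} are below $(1-\eps)n$, which is the range of \eqref{eq:rod}. For colourings and independent sets, local sparseness is known to give more. Alon, Krivelevich and Sudakov \cite{AKS} gain a factor of order at most $\log(\ell/f)$. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} gain a factor $\log n$, but need $\ell/f$ to exceed a large power of $\log n$. Neither would give the second line of Figure~\ref{fig:ranges}, where $\ell/f=o(\log n)$. There we show that it suffices for the \emph{codegrees} to be below $(1-\eps)n$. This is the behaviour that Vu \cite{Vu} conjectured for colourings of general graphs.

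Our proofs choose points at random using weights that evolve as martingales, an idea of Johansson \cite{Joh}. Entrywise products of spectral truncations were used by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} to find cliques in graphs with no large negative eigenvalue. We use them here to find independent sets.

Some notation is needed. The \emph{frequency} $f_v$ of a point $v$ is the number of blocks containing it. Logarithms are natural unless a base is shown, $0\log0=0$, and $n$ is always sufficiently large.

\section{The main result}
Our aim is the following theorem.

\begin{theorem}\label{th:main}
Let $n\to\infty$ and let $k=k(n)\ge1$.
\begin{enumerate}
\item[(i)] If $k+1\le\sqrt n$, then $F(k,n)=(1+o(1))\,n^2/(k+1)$.
\item[(ii)] If $k+1\ge\sqrt n$ and $k=o(\sqrt n\log n)$, then $F(k,n)=(1+o(1))\,n^{3/2}$.
\item[(iii)] If $\sqrt n\le k\le n/100$, then $F(k,n)=\Theta\big(\min\{n^{3/2},\,n^2\log n/k\}\big)$, with absolute implied constants.
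\end{enumerate}
\end{theorem}

The lower bound in (i) is \eqref{eq:rod}. The lower bounds in (ii) and (iii) follow at once from the next result, which we prove first.

\begin{theorem}\label{th:lower}
For each $\eps\in(0,1)$ there is $c>0$ such that the following holds for large $n$. Suppose that $\sqrt n\le\ell\le n/99$ and that a PTD$(\ell,n)$ has $fn$ blocks, where
\[f^2\le(1-\eps)n\qquad\text{and}\qquad \ell f\le cn\log n.\]
Then the design has a free transversal.
\end{theorem}

Fix such a design, with $f>0$, and put $K=c\log n$. In each group the mean frequency is $f$, so the numbers $\max\{3-2f_v/f,0\}$ have sum at least $n$. Divide them by their sum to obtain weights $w_v$ with total $1$ on each group. Discard the points of weight zero, and let $V$ be the set of remaining points. Since $x^2(3-2x)\le1$ for $x\ge0$, every $v\in V$ satisfies
\begin{equation}\label{eq:w}
w_v\le3/n,\qquad f_v\le3f/2,\qquad f_v^2w_v\le1-\eps.
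\end{equation}
Put $A_{uv}=1$ if $u$ and $v$ are adjacent, and $A_{uv}=0$ otherwise. A point $u$ has at most $f_u$ neighbours in any group, so
\begin{equation}\label{eq:local}
\sum_{v\in V_i}w_vA_{uv}\le 5K/\ell\qquad\text{for all }u\text{ and }i.
\end{equation}

\bigskip
\noindent\textbf{The case $\ell\le n^{3/4}$}

The idea is as follows. Choosing a point $z$ multiplies the weight of each point $v$ by $1-A_{zv}$. The total rate of loss is of order $K$, which is too large to accept. So we also promote those non-neighbours of $z$ that resemble its neighbours. We multiply by $(1-A_{zv})(1+W_{zv})$, where $W$ is the part of $A$ belonging to its large eigenvalues. On average this acts like $1-W_{zv}^2$. Because two blocks meet at most once, the rate of loss is now at most about $f^2/n<1$.

A \emph{kernel} is a symmetric real function $P$ on $V\times V$. \emph{Products, powers and absolute values of kernels are always taken entrywise.} Given positive weights $\omega$ on $V$, a kernel acts on $L^2(\omega)$ by $(P\phi)_u=\sum_v\omega_vP_{uv}\phi_v$. We write $\|P\|_\omega$ for its operator norm, and put
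\[[P]_\omega=\sum_{u,v}\omega_u\omega_vP_{uv}.\]
Thus $[PP']_\omega$ is the trace of the composition of the two operators. We use two theorems of Schur \cite[Chapter 5]{HJ}: if $P$ is positive semidefinite, then so are its positive integer powers, and $\|PP'\|_\omega\le\max_vP_{vv}\,\|P'\|_\omega$.

Put $J=\lceil4/\eps\rceil$, $\eta=\eps/40$ and $\gamma=\sqrt\eps/2$. Fix a small positive $\sigma\le1/(40J)$. The constant $c$ will be chosen last. Constants implied by $O(\cdot)$ may depend on $\eps$. We write $O^*(x)$ for a quantity of size at most $n^{C\sigma}x$, where $C$ is absolute, and we take $\sigma$ so small that all these factors $n^{C\sigma}$ are below $n^{1/100}$.

A \emph{scaling} is a vector $g\in[\gamma,\infty)^\ell$ with $\sum g_i^2=\ell$. It defines weights $\omega_v=g_iw_v$ for $v\in V_i$.

\begin{lemma}\label{lem:spec}
Fix a scaling. Let $\lambda_j$ and $e_j$ be the eigenvalues and orthonormal eigenfunctions of $A$ on $L^2(\omega)$. For $\tau\in\{n^{-\sigma},n^{-3\sigma}\}$ put
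\[U_{uv}=\sum_{\lambda_j\ge\tau}\lambda_je_j(u)e_j(v).\]
Then $\|A-U\|_\omega\le\tau$. For all $u,v,i$,
\begin{equation}\label{eq:rows}
|U_{uv}|\le\frac{5K}{\tau},\qquad\sum_z\omega_zU_{uz}^2\le5K,\qquad\sum_{z\in V_i}w_zU_{uz}^2\le\frac{(5K)^3}{\tau^2\ell}.
\end{equation}
Moreover, uniformly in the scaling,
\begin{equation}\label{eq:mom}
[U^{2r}]_\omega\le(1-\eps+o(1))\,\ell\qquad\text{for }1\le r\le J.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\sum g_i\le\ell$ and $g_i\le\sqrt\ell$. Let $B$ be the block-point incidence matrix and let $\Omega=\operatorname{diag}(\omega_v)$. The matrix $B^TB$ equals $A+\operatorname{diag}(f_v)$, and $\omega_vf_v\le5K/\sqrt\ell\le n^{-1/5}$. Hence every $\lambda_j\ge-n^{-1/5}$, and so $\|A-U\|_\omega\le\tau$.

By \eqref{eq:local}, $\sum_j\lambda_j^2e_j(u)^2=\sum_z\omega_zA_{uz}\le5K$. This gives the second bound in \eqref{eq:rows}. It also gives $U_{uu}\le5K/\tau$, and the first bound follows because $U$ is positive semidefinite. Next, $U_{uz}=(A\psi)_z$, where $\psi=\sum_{\lambda_j\ge\tau}e_j(u)e_j$ has squared norm at most $5K/\tau^2$. By the Cauchy--Schwarz inequality, $U_{uz}^2\le5K\sum_y\omega_yA_{zy}\psi_y^2$. Summing over $z\in V_i$ with weights $w_z$, and using \eqref{eq:local}, gives the third bound.

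The matrices $\Omega^{1/2}B^TB\Omega^{1/2}$ and $B\Omega B^T$ have the same non-zero eigenvalues. The diagonal entries of the latter are at most $3\ell/n\le n^{-1/5}$. Let $\Gamma$ be its off-diagonal part. Two blocks share at most one point, so by \eqref{eq:w} the squares of the entries of $\Gamma$ have sum
\[\sum_vf_v(f_v-1)\omega_v^2\le(1-\eps)\sum_ig_i^2=(1-\eps)\ell.\]
List eigenvalues in decreasing order. By Weyl's inequalities, each positive $\lambda_j$ exceeds the $j$th eigenvalue of $\Gamma$ by at most $n^{-1/5}=o(\tau)$. Since $[U^2]_\omega=\sum_{\lambda_j\ge\tau}\lambda_j^2$, this proves \eqref{eq:mom} for $r=1$.

Let $2\le r\le J$. The kernel $U^{2r-1}$ is positive semidefinite, with trace at most $\ell(5K/\tau)^{2r-1}=o(n^{1/5}\ell)$. All eigenvalues of $A-U$ are at least $-n^{-1/5}$. Hence $[(A-U)U^{2r-1}]_\omega\ge-o(\ell)$, and so
\[[U^{2r}]_\omega\le[\,|U|^{2r-1}]_\omega+o(\ell).\]
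The inequality $(2r-2)|x|^{2r-1}\le(2r-3)x^{2r}+x^2$ now gives $[U^{2r}]_\omega\le[U^2]_\omega+o(\ell)$.
\end{proof}

Call a pair of kernels $(Q,G)$ \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] $|Q|\le1$; $Q_{uv}=1$ if $u,v$ are adjacent; and $Q_{uv}=G_{uv}=0$ if $u,v$ lie in the same group.
\item[(A2)] The kernel $R=Q-G$ has $\|R\|_w\le n^{-\sigma/2}$.
\item[(A3)] $\sum_vw_v(|G_{uv}|+Q_{uv}^2)\le\log^2n$ for all $u$.
\item[(A4)] $\sum_{v\in V_i}w_v(|G_{uv}|+G_{uv}^2+Q_{uv}^2)\le n^{9\sigma}/\ell$ for all $u$ and $i$.
\end{enumerate}
The \emph{cost matrix} of the pair is the symmetric $\ell\times\ell$ matrix given by
\[\Lambda_{ij}=\sum_{u\in V_i}\sum_{v\in V_j}w_uw_v\Big(|G_{uv}|+\eta G_{uv}^2+\frac\eta KQ_{uv}^2\Big).\]

\begin{lemma}\label{lem:pair}
There is an admissible pair whose cost matrix has spectral radius at most $1-\eps/4$.
\end{lemma}

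\begin{proof}
First fix a scaling $g$. Let $W$ and $W'$ be the kernels of Lemma~\ref{lem:spec} for $\tau=n^{-\sigma}$ and $\tau=n^{-3\sigma}$ respectively. Let $\widetilde W_{uv}$ be the point of $[-1,1]$ nearest to $W_{uv}$. Then $|W-\widetilde W|$ is bounded by each of $|W|$, $W^2$ and $W^{2J}/(2J)$. Put
\[Q=A-(1-A)\widetilde W,\qquad G=WW'+(1-A)(W-\widetilde W).\]
Then $Q-G=(A-W)+(A-W')W$, so Schur's bound gives
\[\|Q-G\|_\omega\le n^{-\sigma}+5Kn^{\sigma}n^{-3\sigma}\le2n^{-\sigma}.\]
Now set the entries of $Q$ and $G$ within each group to zero. This at most doubles the norm of $Q-G$. Since $w\le\omega/\gamma$, properties (A1) and (A2) hold. We also have
\[|G|\le2W^2+W'^2,\qquad G^2\le2W^2W'^2+2W^2,\qquad Q^2\le A+W^2.\]
So (A3) and (A4) follow from \eqref{eq:local} and \eqref{eq:rows}. By \eqref{eq:local}, \eqref{eq:mom} and the Cauchy--Schwarz inequality,
\[[\,|G|\,]_\omega\le(1-\eps+o(1))\ell+\frac{\ell}{2J},\qquad[G^2]_\omega\le4\ell,\qquad[Q^2]_\omega\le6K\ell.\]
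Hence this pair satisfies
\begin{equation}\label{eq:form}
\sum_{i,j}g_ig_j\Lambda_{ij}\le(1-\eps/2)\ell.
\end{equation}

The admissible pairs form a compact convex set, and so do the vectors $(g_1^2,\ldots,g_\ell^2)$ arising from scalings. The left side of \eqref{eq:form} is continuous, convex in $(Q,G)$, and concave in $(g_1^2,\ldots,g_\ell^2)$. By the minimax theorem \cite{Sion}, a single admissible pair satisfies \eqref{eq:form} for all scalings.

Take a non-negative eigenvector $y$ for the spectral radius of its cost matrix, with $\sum y_i^2=\ell$. Applying \eqref{eq:form} with $g_i^2=(1-\gamma^2)y_i^2+\gamma^2$ shows that the spectral radius is at most $(1-\eps/2)/(1-\gamma^2)\le1-\eps/4$.
\end{proof}

Fix this pair. The groups will be treated in an ordered sequence of \emph{batches}. We write $j\preceq i$ if the batch of $V_j$ is not later than that of $V_i$. Put $\rho=1-\eps/8$ and $\mu=\rho^{-1/4}>1$. Choose constants $0<\alpha<\beta$ with $\mu(e^{-\alpha}-e^{-\beta})=1$.

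\begin{lemma}\label{lem:order}
There are numbers $a_i\in[\alpha,\beta]$ and a division of the groups into $O(\log n)$ batches such that, with $x_j=\mu e^{a_j}$,
\begin{equation}\label{eq:order}
\sum_{j\preceq i}\Lambda_{ij}x_j\le a_i\qquad\text{for every }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=(I-\Lambda/\rho)^{-1}\mathbf1$. Expanding as a geometric series gives $1\le y_i=O(\sqrt\ell)$, and clearly $\Lambda y\le\rho y$. Choose the $a_i$ independently, with density $\mu e^{-a}$ on $[\alpha,\beta]$. Put $V_i$ in the batch numbered $\lfloor\log_\mu(a_i/y_i)\rfloor$. There are $O(\log n)$ such numbers.

If $j\preceq i$ then $a_j\le\mu a_iy_j/y_i$. Also $\Lambda_{ii}=0$. So, given $a_i$, the left side of \eqref{eq:order} has mean at most
\[\sum_j\Lambda_{ij}\,\mu^3a_iy_j/y_i\le\mu^3\rho a_i=a_i/\mu.\]
It is a sum of at most $\ell$ independent terms, each $O^*(1/\ell)$ by (A4). By Hoeffding's inequality it exceeds $a_i$ with probability $o(1/\ell)$. Hence some choice works for all $i$.
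\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lower} when $\ell\le n^{3/4}$}]
Put $T=\exp(2K(1+\beta)/\eta)$, and choose $c$ so that $T\le n^{\sigma/20}$. Each point $v$ carries numbers $X_v$ and $h_v$, initially $1$ and $0$. Write
\[Y_v=X_ve^{-h_v},\qquad S_i=\sum_{v\in V_i}w_vY_v,\qquad p_z=w_zY_z/S_j\quad(z\in V_j).\]
A step of the process has three parts.
\begin{enumerate}
\item Choose $V_j$ uniformly among the unused groups of the earliest unfinished batch. Choose $z\in V_j$ with probability $p_z$.
\item For each point $v$ of an unused group, put
\[\bar Q_v=\sum_{y\in V_j}p_yQ_{yv},\qquad \xi_v=\frac{Q_{zv}-\bar Q_v}{1-\bar Q_v},\qquad d_v=\sum_{y\in V_j}p_y|G_{yv}|.\]
Multiply $X_v$ by $1-\xi_v=(1-Q_{zv})/(1-\bar Q_v)$, and add $d_v$ to $h_v$. This changes nothing in $V_j$, which is now declared used.
\item Replace by $0$ every $X_v$ that exceeds $T$.
\end{enumerate}
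Values in used groups never change. By (A1) the chosen points form a free set, so it is enough to show that the process can run for $\ell$ steps.

For $v\in V_i$ and $u\in V_t$, put
\[\Theta_{uv}=\begin{cases}
x_t\big(|G_{uv}|+\eta Q_{uv}^2/K\big)&\text{if $t\preceq i$ and $V_t$ is unused},\\
x_t|G_{uv}|&\text{if $t\preceq i$ and $V_t$ is used},\\
0&\text{otherwise.}
\end{cases}\]
Each unused group $V_i$ is given the potential
\[\Psi_i=\sum_{v\in V_i}w_vX_v\Big(1+a_i-\frac{\eta}{2K}\log X_v-\sum_uw_uY_u\Theta_{uv}\Big).\]
Initially $\Psi_i\ge1$ by \eqref{eq:order}. We halt the process if some unused group has $\Psi_i<\mu^{-1/2}$.

Until this happens, every unused group has $S_i\ge1/x_i$. To see this, assume it for all earlier steps. Then each earlier step had $p_y\le x_jw_yY_y$, and so $h_v\le\sum_uw_uY_u\Theta_{uv}$. Since $e^{-h}\ge e^{-a}(1+a-h)$ and $-X\log X\le1$, we obtain
\[S_i\ge e^{-a_i}\big(\Psi_i-\eta/(2K)\big)\ge1/x_i.\]
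In particular $p_z=O(Tw_z)$ for all points $z$ of unused groups.

Write $\E_j$ for expectation over $z$, given the past and $j$, and put $q_v=\E_jQ_{zv}^2$. By (A4), both $q_v$ and $d_v$ are $O^*(1/\ell)$. Hence $\bar Q_v=O^*(\ell^{-1/2})$, so the step is well defined, and
\begin{equation}\label{eq:xi}
\E_j\xi_v=0,\qquad\E_j\xi_v^2\le2q_v,\qquad|\xi_v|\le1+O^*(\ell^{-1/2}).
\end{equation}

Part 3 of a step cannot decrease $\Psi_i$. Indeed, if $X_v>T$ then the bracket belonging to $v$ is negative, and reducing $Y_v$ can only increase the other brackets. Fix $i$, and let $D$ be the change in $\Psi_i$ caused by parts 1 and 2. We set $D=0$ if $j=i$, if $V_i$ has already been used, or if the process has halted. Let $m$ be the number of choices for $j$ at the step in question. Summing over all steps, $\sum1/m=O(\log^2n)$.

\smallskip
\emph{The mean of $D$.} Fix $j\ne i$. Each $X_v$ is unchanged in expectation. Since $(1-\xi)\log(1-\xi)\le-\xi+\xi^2$, the expected increase in $X_v\log X_v$ is at most $2X_vq_v$. The resulting loss to $\Psi_i$ is at most $(\eta/K)\sum_{v\in V_i}w_vX_vq_v$. At least this much is regained when $V_j$ is declared used, because the terms in $Q_{uv}^2$ with $u\in V_j$ disappear and $p_u\le x_jw_uY_u$.

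It remains to consider the products $X_vY_u$ with $u$ in an unused group. Such a product is multiplied, in expectation, by $(1+\E_j\xi_u\xi_v)e^{-d_u}$. We have
\begin{equation}\label{eq:split}
\xi_u=(Q_{zu}-\bar Q_u)+\bar Q_u\xi_u.
\end{equation}
Writing $Q=G+R$ and using \eqref{eq:xi}, we find that
\[\E_j\xi_u\xi_v\le d_u+\E_j(R_{zu}\xi_v)+O^*(\ell^{-3/2}).\]
As $\E_j\xi_u\xi_v$ and $d_u$ are both $O^*(1/\ell)$, the expected multiplier is at most $1+\E_j(R_{zu}\xi_v)+O^*(\ell^{-3/2})$. Averaging over $j$, and writing $\E$ for expectation given the past, we get
\begin{equation}\label{eq:drift}
\E D\ge-\frac1m\sum_{v\in V_i}w_vX_v\sum_{z,u}p_z\,\xi_v(z)\,R_{zu}\,w_uY_u\Theta_{uv}-O^*(\ell^{-3/2}).
\end{equation}
Here $z$ runs over the $m$ eligible groups, $u$ runs over all unused groups, and $\xi_v(z)$ is the value of $\xi_v$ when $z$ is chosen.

For fixed $v$, the inner sum is the bilinear form of $R$ on $L^2(w)$, evaluated at the functions $z\mapsto p_z\xi_v(z)/w_z$ and $u\mapsto Y_u\Theta_{uv}$, each taken to be zero outside its range. The first has norm $O(T\log n)$ by \eqref{eq:xi} and (A3). The second has squared norm
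\[O(T^2)\Big(\log^2n+\sum_{t\preceq i}\sum_{u\in V_t}w_uG_{uv}^2\Big).\]
By \eqref{eq:order}, the weighted average of this over $v\in V_i$ is $O(T^2\log^2n)$. So (A2) and \eqref{eq:drift} give
\[\E D\ge-O(T^3n^{-\sigma/2}\log^2n)/m-O^*(\ell^{-3/2}).\]
Over the whole process these losses add up to $o(1)$.

\smallskip
\emph{The fluctuation of $D$.} For $u$ in an unused group with $X_u>0$, define $\phi_u$ by $w_u\phi_u=X_u\,\partial\Psi_i/\partial X_u$, evaluated before the step. Put $\phi_u=0$ otherwise. By (A3) and (A4),
\begin{equation}\label{eq:phi}
\phi_u=O(T^2\log^2n)\quad(u\in V_i),\qquad\phi_u=O^*(1/\ell)\quad(u\notin V_i).
\end{equation}
Whichever $z$ is chosen, (A4) shows that every unused group $V_t$ has
\begin{equation}\label{eq:sq}
\sum_{u\in V_t}w_u\xi_u^2=O^*(1/\ell).
\end{equation}

Suppose that $j\ne i$, and expand $D$ to first order in the $\xi_u$. The remainder comes from terms in $\xi_v^2$, $\xi_u\xi_v$ and $d_u$, and from the terms that disappear with $V_j$. Now $|\xi_u\xi_v|\le\xi_u^2+\xi_v^2$, and the weighted sum of $\Theta_{uv}$ over one group, in either variable, is $O^*(1/\ell)$. So \eqref{eq:sq} shows that the remainder is $O^*(1/\ell)$. The term $\bar Q_u\xi_u$ in \eqref{eq:split} also contributes $O^*(1/\ell)$, by \eqref{eq:phi} and \eqref{eq:sq}. Therefore
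\[D=-\sum_uw_u\phi_u\xi_u+O^*(1/\ell)=-(Q\phi)_z+\E_j(Q\phi)_z+O^*(1/\ell),\]
where $Q$ acts on $L^2(w)$. The first expression gives $D=O^*(\ell^{-1/2})$.

By (A4) and \eqref{eq:phi}, every value of $G\phi$ is $O^*(1/\ell)$. Hence, in $L^2(w)$,
\[\|Q\phi\|^2\le2\|R\|_w^2\|\phi\|^2+2\|G\phi\|^2=O(T^4n^{-\sigma}\log^4n).\]
The second expression for $D$ gives $\E D^2=O(T\|Q\phi\|^2/m)+O^*(\ell^{-2})$. The sum of these conditional second moments over the whole process is at most $n^{-\sigma/2}$.

\smallskip
Freedman's inequality \cite{Fre} applies to a martingale with increments of size at most $b$ and total conditional variance at most $s^2$. It states that the probability of ever falling $\delta$ below the starting value is at most $\exp(-\delta^2/(2s^2+2b\delta))$. Apply this to the increments $D-\E D$, with $\delta=(1-\mu^{-1/2})/2$. It shows that $V_i$ halts the process with probability at most $\exp(-\Omega(n^{\sigma/2}))$. There are only $\ell$ groups, so with positive probability the process never halts, and it produces a free transversal.
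\end{proof}

\bigskip
\noindent\textbf{The case $\ell>n^{3/4}$}

Here the frequencies are small, and no promotion is needed.

\begin{proof}[\textbf{Proof of Theorem \ref{th:lower} when $n^{3/4}<\ell\le n/99$}]
Take $c\le1/1000$ and put $T=e^{36K}$. Start with all $X_v=1$. For each group $V_i$ and each block $b$, put
\[S_i=\sum_{v\in V_i}w_vX_v,\qquad\pi_b=\sum_{v\in b}w_vX_v.\]
At step $j$, choose $z\in V_j$ with probability $p_z=w_zX_z/S_j$. For each $v$ in a later group, multiply $X_v$ by $(1-A_{zv})/(1-q_v)$, where $q_v=\sum_{y\in V_j}p_yA_{yv}$. Halt if some $S_i<1/2$ or some $\pi_b>6\ell/n$. The chosen points form a free set, and each $X_v$ is a martingale.

Until the process halts, the values of $q_v$ up to and including the current step have sum at most $2\sum_{b\ni v}\pi_b\le18K$. If all $X_y\le T$, then \eqref{eq:local} gives $q_v\le10KT/\ell<1/2$, and so $1/(1-q_v)\le e^{2q_v}$. By induction, $X_v\le T$ throughout. The martingale $S_i$ therefore has increments $O(KT^2/\ell)$. By Azuma's inequality it falls below $1/2$ with probability $\exp(-n^{\Omega(1)})$.

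Fix a block $b$, and write the increment of $\pi_b$ as $D'-D''$. Here $D''$ is the weight lost from $b$ if $z\in b$, and $D''=0$ otherwise. If $z\in b$ then $D'=0$. If $z\notin b$ then $z$ has at most $f_z$ neighbours in $b$, so $D'=O(KT/\ell)$. The conditional means of $D'$ and $D''$ are equal. The probabilities of the events $z\in b$ have sum at most $2\cdot6\ell/n$, so these means have sum at most $72\ell^2/n^2<\ell/n$.

Initially $\pi_b\le3\ell/n$. Applying Azuma's inequality to $D'-\E D'$ shows that $\pi_b$ ever exceeds $5\ell/n$ with probability at most
\[\exp\big(-\Omega(\ell^3/(nKT)^2)\big)=\exp(-n^{\Omega(1)}).\]
There are at most $n^2$ blocks. So with positive probability the process never halts.
\end{proof}

\bigskip
\noindent\textbf{The upper bounds}

We use Haselgrove's theorem \cite{Has} that every large odd integer $M$ is a sum of three primes, each $(1/3+o(1))M$. It has the following consequence.
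\begin{enumerate}
\item[(P)] If $x\to\infty$ and $x=o(n)$, then $n$ is a sum of primes from $[x,3x]$, taking at most four distinct values, whose squares have sum $(1+o(1))xn$.
\end{enumerate}
To obtain (P), let $p$ be the least prime with $p\ge x$. Subtract a multiple of $p$ from $n$ to leave an odd number in $[4p,6p)$, and split this number into three nearly equal primes.

For a prime $p$, any $\ell$ slopes $a\in\Z_p$ give a complete design of order $p$ with $\ell$ groups. Its blocks are the pairs $(s,t)\in\{0,\ldots,p-1\}^2$, and the block $(s,t)$ contains the point $t-as\pmod p$ of group $a$.

\begin{lemma}\label{lem:plateau}
If $k+1\ge\sqrt n$ and $k=o(n)$, then $F(k,n)\le(1+o(1))n^{3/2}$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/10)$. Apply (P) with $x=(1+\eps)\sqrt n$, and put $\ell_0=\lfloor\sqrt n\rfloor$. For each of the distinct primes $p$ that occur, choose $\ell_0$ slopes in $\Z_p$ uniformly at random. Form the direct sum of the corresponding complete designs, one for each summand of $n$. There are fewer than $\ell_0$ summands, so this PTD$(\ell_0,n)$ has no free transversal. It has $(1+\eps+o(1))n^{3/2}$ blocks. It remains to add further groups, which cannot destroy maximality.

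Take a prime $N\in[n/2,n]$. The blocks of each summand form a square of side less than $P=\lfloor4\sqrt n\rfloor$. Translate these squares to disjoint positions in $\Z_N^2$. For $b\in\Z_N$ let
\[D_b=\{(d,e)\in\Z^2:\ 0<d<P,\ |e|<P,\ e\equiv bd\ (\mathrm{mod}\ N)\}.\]
Since $\sum_b|D_b|\le2P^2\le64N$, at least half of these sets have at most $128$ elements.

Call $b$ \emph{good} if, for each of our primes $p$ and each $(d,e)\in D_b$ with $d<p$, the slope $e/d\pmod p$ was not chosen. If $|D_b|\le128$, then $b$ is good with probability at least $(\eps/2)^{512}$. So some choice of slopes leaves more than $k$ good values.

If $b$ is good, then no line of slope $b$ in $\Z_N^2$ contains two blocks that already meet. Take these $N$ lines as the points of a new group, along with $n-N$ points of frequency zero. Two blocks lie on only one line of $\Z_N^2$. So we may do this for $k+2-\ell_0$ good values together, and the result is a $k$-MOPLS($n$).
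\end{proof}

The last ingredient is the usual product of two transversal designs, with random relabelling.

\begin{lemma}\label{lem:product}
Let $p\le m$ be primes and let $\ell\le pm$. There is a PTD$(\ell,pm)$ with $p^2m$ blocks in which every free set has at most $m(3+2\log(\ell p))$ points.
\end{lemma}

\begin{proof}
The blocks are the triples $(s,t,y)$ with $0\le s<p$, $t\in\Z_p$ and $y\in\Z_m$. Call $(s,t)$ the \emph{site} of the block. For each $a\in\Z_p$ and each site, take an independent uniformly random permutation $\pi_{a,s,t}$ of $\Z_m$. Index the groups by $\ell$ of the pairs $(a,b)\in\Z_p\times\Z_m$. In group $(a,b)$, give the block $(s,t,y)$ the point
\[\big(t-as,\ \pi_{a,s,t}(y)-bs\big)\in\Z_p\times\Z_m.\]
Two blocks with the same $s$ are disjoint. For two blocks with different $s$, agreement in the first coordinate determines $a$, and agreement in the second then determines $b$. So this is a PTD$(\ell,pm)$.

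Fix a set of $r$ points from different groups. Let $r_a\le m$ of them lie in groups with first index $a$, and let $r_{a,u}$ of these have first coordinate $u$. Each of these $r_{a,u}$ points lies in exactly one block at each site with $t-as=u$. Whether two of them lie in the same block does not depend on the permutations, and if they do then the set is not free. Otherwise, at each site $(s,t)$ we obtain one subset of $\Z_m$ for each $a$, of size $r_{a,t-as}$. All these subsets are independent and uniformly random.

If the set is free, then at each site the subsets are disjoint. Lines of different slopes in $\Z_p^2$ meet exactly once, so this has probability at most
\[\exp\Big(-\frac1m\sum_{s,t}\sum_{a<a'}r_{a,t-as}\,r_{a',t-a's}\Big)=\exp\Big(-\frac1m\sum_{a<a'}r_ar_{a'}\Big)\le e^{-r(r-m)/(2m)}.\]
For $r\ge m$ there are $\binom\ell r(pm)^r\le(e\ell p)^r$ sets to consider. If $r$ is the least integer exceeding $m(3+2\log(\ell p))$, then the expected number of free sets of size $r$ is less than $1$.
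\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
Only the upper bounds remain.

(i) By passing to subsequences we may assume that $k$ is constant or that $k\to\infty$. For constant $k$, complete designs exist for all large orders \cite{CES}, and the diagonal construction applies. For $k\to\infty$, apply (P) with $x=n/(k+1)+1\ge k+2$. There are at most $k+1$ summands, so the direct sum of the corresponding complete designs is maximal.

(ii) This is Lemma~\ref{lem:plateau}.

(iii) For $k\le4\sqrt n\log n$ use Lemma~\ref{lem:plateau}. For larger $k$, put $\ell=k+2$, fix $\eps\in(0,1/10)$, and take a prime $p=(2+\eps+o(1))n\log n/\ell$. Write $n=pM+r$, with $M$ odd and $0\le r<2p$. Write $M=m_1+m_2+m_3$, where each $m_h$ is prime and $m_h=(1+o(1))n/(3p)$. Then $p\le m_h$, $\ell\le pm_h$ and $r=o(\ell)$.

Take the direct sum of the three designs given by Lemma~\ref{lem:product} and $r$ complete designs of order $1$. A free set has at most
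\[M(3+2\log(\ell p))+r=\Big(\frac{2}{2+\eps}+o(1)\Big)\ell<\ell\]
points, so the design is maximal. It has at most $pn$ blocks. Hence
\begin{equation}\label{eq:two}
F(k,n)\le(2+o(1))\,n^2\log n/k\qquad(4\sqrt n\log n\le k\le n/100),
\end{equation}
and the proof is complete.
\end{proof}

\bigskip
\noindent\textbf{Further consequences}

The conjecture in \cite{DGY1} assumes that $n$ is sufficiently large in terms of $k$. Theorem~\ref{th:main} shows how large it must be for the asymptotic formula to hold.

\begin{cor}
Let $n\to\infty$ and $1\le k\le n/100$. Then $F(k,n)=(1+o(1))\,n^2/(k+1)$ if and only if $n\ge(1-o(1))k^2$.
\end{cor}

\begin{proof}
Pass to a subsequence on which $k/\sqrt n$ tends to a limit $t\in[0,\infty]$. By Theorem~\ref{th:main}, the ratio $(k+1)F(k,n)/n^2$ tends to $\max\{1,t\}$.
\end{proof}

It also follows that the designs obtained from AG$(3,q)$ in the Introduction are asymptotically of minimum size whenever $q-1\le k=o(q\log q)$.

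\bigskip
\noindent\textbf{Connection with coding theory}

The number $F(\ell-2,n)$ is the least size of an $n$-ary code of length $\ell$ with covering radius at most $\ell-2$ and minimum distance at least $\ell-1$. Let $K_n(\ell,\ell-2)$ be the least size when the distance condition is dropped. By Rodemich's theorem and Theorem~\ref{th:main}(i), the two are asymptotically equal for $\ell\le\sqrt n$.

For longer codes they separate. Suppose that $\sqrt n\le\ell\le n^{1-\eps}$. Put $d=\lceil1/\eps\rceil$ and apply (P) with $x=n/(\ell-1)$. For each summand $p$, label the coordinates with distinct vectors $a\in\Z_p^d$. Take the words $(t-a_hs)_a$, where $1\le h\le d$ and $s,t\in\Z_p$. These cover every pair of symbols in every pair of coordinates. Placing these codes on disjoint alphabets gives covering radius at most $\ell-2$, and so $K_n(\ell,\ell-2)=\Theta_\eps(n^2/\ell)$. Hence for $\sqrt n\log n\le\ell\le n^{1-\eps}$ the distance condition costs a factor of order exactly $\log n$.

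\section{Concluding Remarks}
Theorem~\ref{th:main} gives the order of $F(k,n)$ for all $k\le n/100$, and its asymptotic value for $k=o(\sqrt n\log n)$. Three questions are left open.

The first is the constant in the third range of Figure~\ref{fig:ranges}. The upper bound \eqref{eq:two} has constant $2$, whereas the constant in Theorem~\ref{th:lower} is small and has not been optimised.

The second concerns exact values. For a prime power $q$, inequality \eqref{eq:rod} and the example in the Introduction give $F(q-1,q^2)=q^3$. We do not know whether $F(k,q^2)$ remains exactly $q^3$ for large $q$ and, say, $q\le k\le2q$.

The third is the range $n/100<k<n-1$. For $k\ge n-1$ the direct sum of $n$ complete designs of order $1$ is maximal, so $F(k,n)\le n$. At $k=\lfloor n/100\rfloor$ the minimum still has order $n\log n$. It would be interesting to know where this last logarithmic factor disappears.

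\end{document}
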